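\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dv}{\,d\mathrm{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The 2D DKG system with a massless pseudoscalar field]
{Asymptotic stability and anomalous decay for the 2D Dirac--Klein-Gordon
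system with a massless pseudoscalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a massive Dirac spinor coupled to a massless pseudoscalar field in
two space dimensions. For compactly supported data we prove global existence,
pointwise decay, uniform energy bounds and linear scattering. The pseudoscalar
field may be arbitrarily large. The spinor must be small or close to a
Majorana spinor of arbitrary size.

The main obstacle is a potential of critical size that the spinor creates in
the wave equation. We control it by a weighted conformal energy estimate, and
we show that it changes the decay rate. The $t^{-1}$ tail of a free wave is
replaced by $t^{-1+\lambda}$, where $2\pi\lambda$ is, to leading order, the
outgoing charge of negative energy minus the outgoing charge of positive
energy.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model problem}
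On $\R^{1+2}$, with metric $g=\mathrm{diag}(-1,1,1)$ and
$\Box=-\partial_t^2+\Delta$, consider
\begin{equation}\label{eq:DKG}
\left\{\begin{aligned}
&-i\gamma^\mu\partial_\mu\psi+\psi=i\phi\gamma^5\psi,\\
&-\Box\phi=i\psi^*\gamma^0\gamma^5\psi,
\end{aligned}\right.
\qquad (\psi,\phi,\partial_t\phi)_{|t=2}=(\psi_0,\phi_0,\phi_1).
\end{equation}
Here $\psi$ is $\C^4$-valued and $\phi$ is real. The matrices
$\gamma^0,\gamma^1,\gamma^2,\gamma^5$ anticommute, $\gamma^0$ and $\gamma^5$
are Hermitian with square $I_4$, and $\gamma^1,\gamma^2$ are anti-Hermitian
with square $-I_4$. All such choices are unitarily equivalent. We use the
Majorana representation, in which the four matrices are purely imaginary:
\[
\gamma^0=\sigma_1\otimes\sigma_2,\quad \gamma^1=iI_2\otimes\sigma_3,\quad
\gamma^2=-i\sigma_2\otimes\sigma_2,\quad \gamma^5=\sigma_3\otimes\sigma_2,
\]
with $\sigma_a$ the Pauli matrices. Real-valued spinors are then called
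Majorana spinors.

System \eqref{eq:DKG} is the pseudoscalar Yukawa model with Dirac mass $M=1$
and boson mass $m=0$. Its 3D version was treated by Bachelot \cite{Ba88} and by
Dong, Li and Yuan \cite{DLY}, who name asymptotic stability in 2D as a
motivation for their work. In 2D, the long time behavior of small solutions of
the Dirac--Klein-Gordon system is understood for $(m,M)=(1,1)$ and
$(m,M)=(1,0)$. To our knowledge, no decay or scattering theorem was available
when $m=0$.

The difficulty is visible at the linear level. A free wave in 2D decays like
$t^{-1/2}$ near the light cone and like $t^{-1}$ inside it. A massive spinor
decays like $t^{-1}$. Hence neither nonlinearity in \eqref{eq:DKG} is expected
to belong to $L^1_tL^2_x$. Moreover, a generic source of size $t^{-2}$ inside
the cone produces a wave that does not decay at all.

\subsection{Main results}
Write $r=|x|$, and let $Z$ range over the translations, the Lorentz boosts and
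the rotation. Solutions with data in the unit disc are supported in
\[
\K=\{t\ge2,\ r\le t-1\}.
\]

\begin{theorem}\label{thm:1}
Let $N\ge6$ be an integer, $0<\delta\le\frac1{4N}$ and $\Lambda\ge1$. There is
$\epsilon_0=\epsilon_0(N,\delta,\Lambda)>0$ with the following property. Suppose
that the data are smooth, supported in $\{r\le1\}$, and satisfy
\begin{equation}\label{eq:data}
\begin{gathered}
\|\psi_0\|_{H^N}+\|\phi_0\|_{H^{N+1}}+\|\phi_1\|_{H^N}\le\Lambda,\\
\epsilon:=\|\Re\psi_0\|_{H^N}\|\Im\psi_0\|_{H^N}\le\epsilon_0 .
\end{gathered}
\end{equation}
Then \eqref{eq:DKG} has a global smooth solution, and in $\K$
\begin{equation}\label{eq:decay}
|\psi|\lesssim t^{-1}\|\psi_0\|_{H^N},\qquad
|\phi|\lesssim t^{-\frac12}(t-r)^{-\frac12+\delta}.
\end{equation}
The energy is uniformly bounded:
\begin{equation}\label{eq:energy}
\sup_{t\ge2}\sum_{|I|\le N-3}\big(\|Z^I\psi(t)\|_{L^2_x}
+\|\partial Z^I\phi(t)\|_{L^2_x}\big)\lesssim1 .
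\end{equation}
Finally, there are solutions $\psi_\ell$ and $\phi_\ell$ of the free massive
Dirac equation and of the free wave equation such that
\begin{equation}\label{eq:scat}
\lim_{t\to\infty}\big(\|(\psi-\psi_\ell)(t)\|_{H^{N-4}}
+\|\partial(\phi-\phi_\ell)(t)\|_{H^{N-4}}\big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{eq:data} covers all small data, a small spinor in an
arbitrarily large field, and a neighborhood of any data with real $\psi_0$.
Data supported in a disc of radius $R$ can be placed at $t=R+1$. Only the
constants change.
\end{remark}

The second result explains the loss $\delta$ in \eqref{eq:decay}. Put
$s=\sqrt{t^2-r^2}$ and $\kappa=t/s$. A free wave with data $(\phi_0,\phi_1)$
satisfies $s\phi\to\frac1{2\pi}\int\phi_1\,dx$ along timelike rays. Let
$\Pi_\pm$ be the projections onto the positive and negative spectrum of the
free Hamiltonian $-i\gamma^0\gamma^a\partial_a+\gamma^0$, and set
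\[
q_\pm=\|\Pi_\pm\psi_\ell\|_{L^2_x}^2 .
\]

\begin{theorem}\label{thm:2}
In the setting of Theorem~\ref{thm:1}, and for $\epsilon_0$ small enough, there
are $\lambda\in\R$ and a function $\Theta$ on $\R^2$ with
\[
|\lambda|\lesssim\epsilon,\qquad
\Big|\lambda-\frac{q_--q_+}{2\pi}\Big|\lesssim\epsilon^2,\qquad
|\Theta(x/s)-1|\lesssim\epsilon\kappa^{\frac12},
\]
for which the following holds. If $\lambda\neq0$, there is $c\in\R$ such that,
in $\K$,
\begin{equation}\label{eq:tail}
\begin{gathered}
\big|s\phi-c\,s^\lambda\Theta(x/s)\big|\lesssim
\kappa^{\frac12}\Big(\epsilon+\frac{\epsilon^2}{|\lambda|}+s^{-\frac14}\Big),\\
\Big|c-\frac1{2\pi}\int_{\R^2}\phi_1\,dx\Big|\lesssim
\epsilon+\frac{\epsilon^2}{|\lambda|}.
\end{gathered}
\end{equation}
\end{theorem}

Both signs of $\lambda$ occur for arbitrarily small data.

\begin{corollary}\label{cor}
Let $f$ be real, smooth and supported in the unit disc, with $\int f=2\pi$. Let
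$\zeta_\pm\in\C^4$ be unit vectors with $\gamma^0\zeta_\pm=\pm\zeta_\pm$. Take
$(\psi_0,\phi_0,\phi_1)=\alpha(f\zeta_\pm,0,f)$ with $\alpha>0$ small. Then
\[
\lambda=\mp\frac{\alpha^2}{2\pi}\|(1-\Delta)^{-\frac14}f\|_{L^2}^2+O(\alpha^3).
\]
\begin{enumerate}
\item For $\zeta_-$, we have $\lambda>0$ and
$\lim_{t\to\infty}t^{1-\lambda}\phi(t,0)=\alpha+O(\alpha^2)$. In particular,
\eqref{eq:decay} is false with $\delta=0$.
\item For $\zeta_+$, we have $\limsup_{t\to\infty}t|\phi(t,0)|\lesssim\alpha^2$,
whereas the free wave gives the limit $\alpha$.
\end{enumerate}
\end{corollary}

\begin{remark}
We make no claim about the scalar coupling or about data without compact
support. The uniform bound \eqref{eq:energy} is not proved at the top order.
\end{remark}

\subsection{Brief discussion on related results}
In 3D, Bachelot \cite{Ba88} proved small data global existence for a massive
spinor and a massless field. Dong, Li and Yuan \cite{DLY} obtained uniform
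energy bounds and linear scattering for the pseudoscalar coupling. Their
Theorem on this case is the closest earlier result. See Borges \cite{Bo} for
modified scattering in a 3D massive Dirac--wave system.

In 2D, Gr\"unrock and Pecher \cite{GP} proved global existence for the scalar
coupling with all masses and large data, without asymptotic information. Two
positive masses are covered by the Klein-Gordon theory \cite{OTT,ST}; see also
\cite{BB}. A massless spinor with a massive field was treated in
\cite{DW,DLMY,Zh}. There are also small data theorems for 2D wave--Klein-Gordon
systems, such as \cite{Ma,DW2}. We know of none that describes the effect of
the critical potential in \eqref{eq:intro} below.

The use of the Majorana condition to reach large data goes back to Chadam and
Glassey \cite{CG}. It was developed by Bachelot \cite{Ba89} and by Candy and
Herr \cite{CH}.

\subsection{Key strategies and novelties}
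We follow the central idea of \cite{DLY}. The undifferentiated wave is measured
by a weighted conformal energy, and the algebraic structure of the spinor makes
the source small enough for that estimate. Three points need attention in 2D.

First, Bachelot's transformation \cite{Ba88}, also used in \cite{DLY}, gives
\begin{equation}\label{eq:intro}
-\Box\tilde\phi+(\psi^*\gamma^0\psi)\,\phi=\text{null form in }\psi .
\end{equation}
In 3D the potential $\psi^*\gamma^0\psi$ is of size $t^{-3}$ and is negligible.
In 2D it is of size $t^{-2}$, which is critical. We work on hyperboloids
\cite{Kl,LM} and weight the conformal energy by $(t^2-r^2)^{-\delta}$. This
absorbs the potential, provided that $\psi$ obeys bounds with no loss at all.

Second, such bounds must be proved in a field $\phi$ that is large and decays
only like $s^{-1+\delta}$. We measure the components $[\psi]_\pm$ of \cite{DLY}
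with weights $t\mp r$. This gives the Lorentz invariant norm used in
\cite{DLW,HIS}. We then trade $\phi$ for $\partial\phi$ and $\phi^2$ by a chiral
change of unknown, in the spirit of Dyson \cite{Dy}. The resulting estimates are
linear in $\psi$ and need no smallness.

Third, the rescaled potential converges along timelike rays. The wave equation
then becomes a Volterra equation in $\log s$ with a single slow mode, and the
growth rate of this mode is $\lambda$.

\subsection{Organization}
Section~\ref{S:pre} collects notation and linear estimates.
Theorem~\ref{thm:1} is proved in Section~\ref{S:1}. Theorem~\ref{thm:2} and
Corollary~\ref{cor} are proved in Section~\ref{S:2}.

\section{Preliminaries}\label{S:pre}

\subsection{Notations and conventions}
Implied constants may depend on $N$, $\delta$ and $\Lambda$. Let
$\omega_a=x_a/r$, $\tau=\log s$ and $y=x/s$. The coordinate $y$ identifies the
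hyperboloid $\mathcal H_s=\{t^2-r^2=s^2,\ t>0\}$ with the hyperbolic plane
$\HH$. If $\rho$ is the distance to the origin of $\HH$, then
$\kappa=\cosh\rho$. We use the norm
\[
\|f\|^2=\int_{\mathcal H_s}|f|^2\,d\nu,\qquad
d\nu=t^{-2}dx=\kappa^{-1}d\mathrm{vol},
\]
where $d\mathrm{vol}$ is the hyperbolic area. Then
$dx\,dt=s^2\kappa\,d\nu\,ds=s^3\dv\,d\tau$. In $\K$ we have $s^2\ge2t-1$, and
so $1\le\kappa\le s$.

The vector fields are
\[
H_a=t\partial_a+x_a\partial_t,\qquad \Omega=x_1\partial_2-x_2\partial_1,\qquad
S=t\partial_t+x^a\partial_a=s\partial_s=\partial_\tau .
\]
The letter $L$ denotes one of $H_1,H_2,\Omega$, and $Z$ denotes an $L$ or a
translation. A product of $|I|$ fields $Z$, in any order, is written $Z^I$. On
spinors we use, as in \cite{Ba88},
\[
\widehat H_a=H_a-\tfrac12\gamma^0\gamma^a,\qquad
\widehat\Omega=\Omega-\tfrac12\gamma^1\gamma^2,\qquad
\widehat\partial_\mu=\partial_\mu .
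\]

Put $\D=\gamma^\mu\partial_\mu$, $\bar\xi=\xi^*\gamma^0$,
$\gamma(X)=X_\mu\gamma^\mu$ and
$\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$. Let $n=(t,x)/s$, and let
$e_1,e_2$ be the radial and angular unit vectors tangent to $\mathcal H_s$.
With $\beta=-\gamma(n)=(t\gamma^0-x_a\gamma^a)/s$, we have
\begin{equation}\label{eq:split}
\D=\beta\partial_s+\mathcal T,\qquad \mathcal T=\sum_a\gamma(e_a)e_a .
\end{equation}
Define $\langle\xi,\eta\rangle=\bar\xi\beta\eta$ and
$|\xi|_h^2=\langle\xi,\xi\rangle$. In terms of
$[\xi]_\pm=(I_4\pm\omega_a\gamma^0\gamma^a)\xi$,
\begin{equation}\label{eq:h}
|\xi|_h^2=\frac{t+r}{4s}|[\xi]_-|^2+\frac{t-r}{4s}|[\xi]_+|^2,\qquad
\frac{|\xi|^2}{2\kappa}\le|\xi|_h^2\le2\kappa|\xi|^2 .
\end{equation}
The energy norms of a spinor $\xi$ and of a scalar $f$ are
\begin{gather*}
|\xi|_{h,k}=\sum_{|I|\le k}|\widehat Z^I\xi|_h,\qquad
\E_k(s,\xi)=\big\|s\kappa^{\frac12}|\xi|_{h,k}\big\|,\\
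\F(s,f)=\|sf\|+\|sSf\|+\sum_Z\|sZf\| .
\end{gather*}

\subsection{Basic estimates}
The following facts are direct consequences of the anticommutation relations.
The operators $\widehat Z$ commute with $\D$, $\Box$ and $\gamma^5$. The
operators $\widehat L$ commute also with $\beta$ and $S$. Moreover,
\[
\widehat Z(f\xi)=(Zf)\xi+f\widehat Z\xi,\qquad
Z(\bar\xi\eta)=\overline{\widehat Z\xi}\,\eta+\bar\xi\,\widehat Z\eta .
\]
The same Leibniz rule therefore holds for $(\D f)\xi=\D(f\xi)-f\D\xi$ and for
the null form
\begin{align*}
\Q(\xi,\eta)&:=\partial_\mu\bar\xi\,\gamma^5\gamma^{\mu\nu}\partial_\nu\eta\\
&=-\overline{\D\xi}\,\gamma^5\D\eta
+\tfrac12\big(\Box(\bar\xi\gamma^5\eta)-\overline{\Box\xi}\,\gamma^5\eta
-\bar\xi\gamma^5\Box\eta\big).
\end{align*}

\begin{lemma}\label{le:basic}
Let $\xi,\eta$ be smooth spinors and let $f$ be a smooth scalar, all supported
in $\K$.
\begin{enumerate}
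\item The matrices $\beta$, $\gamma^5$ and $\gamma(e_a)$ are isometries for
$|\cdot|_h$, and the first two are self-adjoint. In particular,
$|\bar\xi\eta|\le|\xi|_h|\eta|_h$.
\item We have
\begin{gather}
s|e_a\xi|_h\lesssim|\xi|_h+\sum_L|\widehat L\xi|_h,\qquad
|\partial_s\xi|_h+|\D\xi|_h\lesssim\kappa^{-1}|\xi|_{h,1},\label{eq:der}\\
|(\D f)\xi|_h\lesssim s^{-1}(|Sf|+|Hf|)|\xi|_h,\qquad
|\Q(\xi,\eta)|\lesssim s^{-1}|\xi|_{h,1}|\eta|_{h,1}.\label{eq:null}
\end{gather}
\item On $\mathcal H_s$ we have
\begin{equation}\label{eq:sob}
|f|\lesssim\sum_{|I|\le2}\|L^If\|,\qquad
s\kappa^{\frac12}|\xi|_{h,k}\lesssim\E_{k+2}(s,\xi).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i). For the form $\bar\xi\eta$, each $\gamma(X)$ is symmetric and
$\gamma^5$ is antisymmetric. The matrices $\beta,\gamma^5,\gamma(e_a)$
anticommute and have squares $I_4,I_4,-I_4$. So, for $\langle\cdot,\cdot\rangle$,
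the first two are self-adjoint and $\gamma(e_a)$ is skew-adjoint. Finally,
$\bar\xi\eta=\langle\xi,\beta\eta\rangle$.

Proof of (ii). We have $se_1=\omega^aH_a$ and
$se_2=\kappa^{-1}(\omega_1H_2-\omega_2H_1)$. By \eqref{eq:h}, the matrix
$\omega_a\gamma^0\gamma^a$ is an isometry and
$|\gamma^0\gamma^a\xi|_h\le2\kappa|\xi|_h$. This proves the first bound in
\eqref{eq:der}. The second follows from
$\partial_s=\kappa^{-1}\partial_t+(r/t)e_1$, $\kappa\le s$ and \eqref{eq:split}.
The first bound in \eqref{eq:null} also follows from \eqref{eq:split}. For the
second, expand $\Q$ in the frame $(n,e_1,e_2)$. Since $\gamma^{\mu\nu}$ is
antisymmetric, every term contains a derivative $e_a$.

Proof of (iii). In polar coordinates $(\rho,\vartheta)$ on $\HH$,
\[
d\nu=\tanh\rho\,d\rho\,d\vartheta,\qquad \omega^aH_a=\partial_\rho,\qquad
\Omega=\partial_\vartheta,
\]
and $H_a=\kappa\,\partial/\partial y^a$. The embeddings $H^1\subset L^4$ and
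$W^{1,4}\subset L^\infty$ thus hold for the fields $L$ and the measure $\nu$,
uniformly on the sets $\{j\le\rho\le j+1\}$, $j\ge0$. Apply them in succession.
For spinors use $|L\kappa|\le\kappa$ and
$\big|L|\xi|_h\big|\le|\widehat L\xi|_h$, which holds because $\widehat L$
commutes with $\beta$.
\end{proof}

\subsection{Estimate for the 2D linear Dirac spinor}

\begin{lemma}\label{le:dirac}
Let $f$ be real, and let $\xi$ be supported in $\K$ and solve
$(-i\D+1-if\gamma^5)\xi=\eta$. Then, for $s\ge2$ and $t\ge\frac52$,
\begin{align}
\E_0(s,\xi)&\le\E_0(2,\xi)+\int_2^s\E_0(s',\eta)\,ds',\label{eq:dirac}\\
\|\xi(t)\|_{L^2_x}^2&\le\E_0(2,\xi)^2
+2\int_2^t\E_0(s',\xi)\E_0(s',\eta)\,ds'.\label{eq:diracflat}
\end{align}
\end{lemma}

\begin{proof}
The quantities $i\bar\xi\xi$ and $\bar\xi\gamma^5\xi$ are purely imaginary.
Hence $\partial_\mu(\bar\xi\gamma^\mu\xi)=2\Re(i\bar\xi\eta)$. The flux of this
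current is $\E_0(s,\xi)^2$ through $\mathcal H_s$, and $\|\xi(t)\|^2_{L^2_x}$
through a flat slice. Integrate, and use $|\bar\xi\eta|\le|\xi|_h|\eta|_h$.
\end{proof}

\subsection{Estimates for the 2D linear wave equation}
The next lemma is our substitute for the weighted conformal estimate of
\cite{DLY}. The energy identity in its proof is the hyperboloidal conformal
identity of \cite{MH,Wo}.

\begin{lemma}\label{le:conf}
Let $f$ be supported in $\K$ and solve $-\Box f=G$. Then, for $s\ge2$ and
$t\ge\frac52$,
\begin{align}
s^{-\delta}\F(s,f)&\lesssim\F(2,f)
+\sup_{2\le s'\le s}(s')^{-\delta}\|\kappa(s')^3G\|,\label{eq:conf}\\
\|\partial f(t)\|_{L^2_x}^2&\lesssim\F(2,f)^2
+\int_2^t(s')^{-2}\F(s',f)\|\kappa(s')^3G\|\,ds'.\label{eq:waveflat}
\end{align}
\end{lemma}

\begin{proof}
Let $F=sf$. A prime denotes $\partial_\tau$, and $\nabla$, $\Delta_{\mathbb H}$
refer to $\HH$. The equation reads $F''-F'-\Delta_{\mathbb H}F=s^3G$. Set
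\[
\mathsf e=\kappa\big(F'^2+|\nabla F|^2\big)+2F'\,\nabla\kappa\cdot\nabla F,\qquad
X=\kappa F'+\nabla\kappa\cdot\nabla F,\qquad E=\int\mathsf e\dv .
\]

\textbf{Step 1.} Energy identity. The Hessian of $\kappa$ is $\kappa$ times the
metric. Integration by parts gives
\begin{gather*}
\int\Delta_{\mathbb H}F\,\nabla\kappa\cdot\nabla F=0,\qquad
\int F'\,\nabla\kappa\cdot\nabla F'=-\int\kappa F'^2,\\
\int\kappa\nabla F\cdot\nabla F'
=-\int F'(\kappa\Delta_{\mathbb H}F+\nabla\kappa\cdot\nabla F).
\end{gather*}
Therefore $\frac12E'=\int s^3GX\dv$. Since $X^2\le\kappa\mathsf e$, we obtain
$(E^{1/2})'\le\|\kappa s^3G\|$.

\textbf{Step 2.} Coercivity. Let $F_\perp$ be the derivative in the unit angular
direction of $\HH$. Then
\[
\mathsf e\ge e^{-\rho}\big(F'^2+(\partial_\rho F)^2\big)+\kappa F_\perp^2,\qquad
|LF|\lesssim|\partial_\rho F|+\kappa|F_\perp| .
\]
Hence $\|F'\|+\sum_L\|LF\|\lesssim E^{1/2}$, and also $\|F\|'\lesssim E^{1/2}$.

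\textbf{Step 3.} Conclusion. We integrate twice in $\tau$, using
$\int_0^\tau e^{\delta\tau'}d\tau'\le\delta^{-1}e^{\delta\tau}$. This gives
\eqref{eq:conf} for $f$, $Sf$ and $Lf$. For translations, the identities
$\partial_t=s^{-2}(tS-x^aH_a)$ and $\partial_a=t^{-1}(H_a-x_a\partial_t)$ show
that $|\partial f|\lesssim|Sf|+|Hf|$ in $\K$. Last, \eqref{eq:waveflat} is the
usual energy identity between $\mathcal H_2$ and the slice at time $t$, with
$dx\,dt=s^2\kappa\,d\nu\,ds$.
\end{proof}

We also need Poisson's formula. Functions on $\K$ are extended by zero to
$\{\tau\ge0\}\times\HH$. We write $d=d(y,y')$ for the hyperbolic distance and
$\kappa'=\kappa(y')$.

\begin{lemma}\label{le:kernel}
Let $f$ be supported in $\K$ and solve $-\Box f=G$, with data $(f_0,f_1)$ at
$t=2$. Then
\begin{equation}\label{eq:rep}
(sf)(\tau,y)=F_0(\tau,y)+\frac1{2\pi}\int_0^\tau\!\!\int_{\HH}
k(T,d)\,(s^3G)(\tau-T,y')\dv(y')\,dT,
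\end{equation}
where $k(T,d)=\mathbf 1_{T>d}\big[(1-e^{d-T})(1-e^{-d-T})\big]^{-1/2}$ and
\begin{equation}\label{eq:free}
\Big|F_0-\frac1{2\pi}\int f_1\,dx\Big|\lesssim
\min\Big(1,\frac\kappa s\Big)\big(\|f_0\|_{C^2}+\|f_1\|_{C^1}\big).
\end{equation}
Moreover,
\begin{align}
\int_0^\infty\!\!\int_{\HH}e^{-\delta T}k(T,d)\,\kappa'^{-3}\dv(y')\,dT
&\lesssim\kappa^{-\delta},\label{eq:k1}\\
\int_0^\infty\!\!\int_{\HH}e^{T/2}|k(T,d)-1|\,\kappa'^{-\frac52}\dv(y')\,dT
&\lesssim\kappa^{\frac12}.\label{eq:k2}
\end{align}
\end{lemma}

\begin{proof}
The retarded fundamental solution is
$(2\pi)^{-1}(t^2-r^2)^{-1/2}\mathbf 1_{t>r}$. The squared proper time between
$(s,y)$ and $(s',y')$ is $s^2+s'^2-2ss'\cosh d$. This gives \eqref{eq:rep}, with
$F_0/s$ the free wave.

We turn to \eqref{eq:free}. If $t-r\ge10$ and $|x'|\le1$, then
$((t-2)^2-|x-x'|^2)^{-1/2}=s^{-1}+O(ts^{-3})$, and its time derivative is
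$O(ts^{-3})$. This proves \eqref{eq:free} there, since $t/s^2=\kappa/s$. In the
rest of $\K$ we have $\kappa/s\gtrsim1$, and the free wave is
$O(t^{-1/2})=O(s^{-1})$. Outside $\K$ we have $F_0=0$ and $\kappa/s\ge\frac12$.

Finally, $k=0$ for $T<d$, and $|k-1|\lesssim e^{d-T}$ for $T>d+1$. In between,
\[
\int_d^{d+1}k\,dT\lesssim\int_d^{d+1}\big((T-d)\min(1,T+d)\big)^{-\frac12}dT
\lesssim l(d):=1+\log_+\frac1d .
\]
The $T$-integrals in \eqref{eq:k1} and \eqref{eq:k2} are thus bounded by
$Ce^{-\delta d}l(d)$ and $Ce^{d/2}l(d)$. We conclude with
$\kappa/(2\kappa')\le e^d\le4\kappa\kappa'$ and
$\int\kappa'^{-2}l(d)\dv(y')\lesssim1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{S:1}

Write $\psi=u_1+iu_2$ with $u_1,u_2$ real, and put
\[
A_j=\|u_j(2)\|_{H^N},\qquad
\Lambda_\phi=\|\phi_0\|_{H^{N+1}}+\|\phi_1\|_{H^N}.
\]
Thus $\epsilon=A_1A_2$. The matrices $i\gamma^\mu$ and $i\gamma^5$ are real, so
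each $u_j$ solves the first equation of \eqref{eq:DKG}. Define
\[
\Sigma=\bar\psi\psi,\qquad P=i\bar\psi\gamma^5\psi,\qquad
Y^\mu=\Im(\bar\psi\gamma^5\gamma^{\mu\nu}\partial_\nu\psi),\qquad
\tilde\phi=\phi+\tfrac14P .
\]
The quantities $\Sigma$, $P$ and $Y^\mu$ vanish when $\psi$ is real, because
$\gamma^0$ and $i\gamma^0\gamma^5$ are antisymmetric and
$\gamma^0\gamma^5\gamma^{\mu\nu}$ is real. They vanish likewise when $\psi$ is
purely imaginary. Hence \emph{they are bilinear in $(u_1,u_2)$}. This is the
only source of smallness in the proof.

\subsection{Bootstrap assumption}
We first solve up to time $\frac52$. As long as $(\phi,\partial_t\phi)$ is
bounded in $H^{N+1}\times H^N$, the linear energy estimate gives
$\|u_j\|_{H^N}\lesssim A_j$. Then $\|P\|_{H^N}\lesssim\epsilon$, and $\phi$ stays
within $O(\epsilon)$ of the free wave. For small $\epsilon$, the solution
therefore exists on $[2,\frac52]$. This slab contains $\K\cap\{s\le2\}$. Put
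\[
\mathcal W(s)=\sum_{|I|\le N-1}\F(s,Z^I\phi).
\]
The energy identities between $\{t=2\}$ and $\mathcal H_2$ give
\begin{equation}\label{eq:init}
\E_N(2,u_j)\lesssim A_j,\qquad
\mathcal W(2)+\sum_{|I|\le N-1}\F(2,Z^I\tilde\phi)\lesssim\Lambda_\phi+\epsilon .
\end{equation}
In the slab, the pointwise bounds stated below follow from Sobolev embedding.
So we only consider $s\ge2$.

For a large constant $K$, our bootstrap assumption is
\begin{equation}\label{eq:boot}
\mathcal W(s)\le Ks^\delta .
\end{equation}
Let $s_*>2$ be the supremum of those $s_1$ for which a smooth solution exists
on $\K\cap\{s\le s_1\}$ and satisfies \eqref{eq:boot} on $[2,s_1]$.

\begin{proposition}\label{pro:main}
There is $K=K(N,\delta,\Lambda)$ such that $s_*=\infty$ for all sufficiently
small $\epsilon$. Moreover, $\mathcal W(s)\lesssim(\Lambda_\phi+\epsilon)s^\delta$.
\end{proposition}

In the next subsection $2\le s<s_*$, and implied constants may depend on $K$.
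Since $S$ commutes with $L$, \eqref{eq:sob} and \eqref{eq:boot} give
\begin{equation}\label{eq:phipt}
\sum_{|I|\le N-2}|Z^I\phi|+\sum_{|I|\le N-3}|SZ^I\phi|
\lesssim s^{-1}\mathcal W(s)\lesssim s^{-1+\delta}.
\end{equation}

\subsection{Key estimates for $(\psi,\phi)$}
We start with two algebraic identities. The first is Bachelot's \cite{Ba88}, in
a form that displays its divergence structure.

\begin{lemma}\label{le:hidden}
We have
\begin{equation}\label{eq:hidden}
-\Box\tilde\phi=G:=\tfrac12\partial_\mu Y^\mu-\Sigma\phi,\qquad
\partial_\mu Y^\mu=\Im\Q(\psi,\psi).
\end{equation}
Moreover, $\chi_j=(1-\frac i2\phi\gamma^5)u_j$ satisfies
\begin{equation}\label{eq:chi}
(-i\D+1)\chi_j=\N_j:=-\tfrac12(\D\phi)\gamma^5u_j-\tfrac12\phi^2u_j .
\end{equation}
\end{lemma}

\begin{proof}
The Dirac equation gives $\D\psi=-i\psi-\phi\gamma^5\psi$ and
$\overline{\D\psi}=i\bar\psi+\phi\bar\psi\gamma^5$. The real vector field
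$J^\mu=\bar\psi\gamma^\mu\gamma^5\psi$ therefore satisfies
\[
\partial_\mu J^\mu=\overline{\D\psi}\,\gamma^5\psi-\bar\psi\gamma^5\D\psi
=2P+2\Sigma\phi .
\]
Next, $\gamma^\mu\gamma^\nu=-g^{\mu\nu}+\gamma^{\mu\nu}$ gives
\[
iJ^\mu+\phi\,\bar\psi\gamma^\mu\psi=\bar\psi\gamma^5\gamma^\mu\D\psi
=-\bar\psi\gamma^5\partial^\mu\psi
+\bar\psi\gamma^5\gamma^{\mu\nu}\partial_\nu\psi .
\]
Taking imaginary parts, we find $J^\mu=\frac12\partial^\mu P+Y^\mu$. Hence
\[
-\Box\phi=P=\tfrac14\Box P+\tfrac12\partial_\mu Y^\mu-\Sigma\phi .
\]
The formula for $\partial_\mu Y^\mu$ follows from the antisymmetry of
$\gamma^{\mu\nu}$. For \eqref{eq:chi}, we compute
\begin{align*}
(-i\D+1)(\phi\gamma^5u_j)&=-i(\D\phi)\gamma^5u_j+\phi\gamma^5(i\D+1)u_j\\
&=-i(\D\phi)\gamma^5u_j+2\phi\gamma^5u_j-i\phi^2u_j ,
\end{align*}
multiply by $-\frac i2$, and add the equation for $u_j$.
\end{proof}

\begin{lemma}\label{le:psi}
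For $j=1,2$,
\begin{gather}
\E_{N-1}(s,u_j)+\E_{N-1}(s,\chi_j)\lesssim A_j,\qquad
\E_N(s,u_j)\lesssim A_js^\delta,\label{eq:psiE}\\
\E_{N-1}(s,\N_j)\lesssim A_js^{-2+2\delta},\label{eq:NE}\\
|u_j|_{h,N-3}\lesssim A_js^{-1}\kappa^{-\frac12},\qquad
|u_j|_{h,N-4}\lesssim A_js^{-1}\kappa^{-\frac32}.\label{eq:psipt}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $j$.

\textbf{Step 1.} A rough bound. Let $|I|\le k\le N$. Then
$(-i\D+1-i\phi\gamma^5)\widehat Z^Iu$ is a sum of terms
\[
iZ^{I_1}\phi\,\gamma^5\widehat Z^{I_2}u,\qquad |I_1|\ge1,\quad |I_1|+|I_2|\le k .
\]
If $|I_1|\le N-2$, we bound $Z^{I_1}\phi$ by \eqref{eq:phipt}. Otherwise
$|I_2|+2\le k-1$, and we bound the spinor by \eqref{eq:sob} and $Z^{I_1}\phi$ by
\eqref{eq:boot}. By \eqref{eq:dirac}, we get $\E_0(s,u)\lesssim A$ and
\begin{equation}\label{eq:tri}
\E_k(s,u)\lesssim A+\int_2^s(s')^{-1+\delta}\E_{k-1}(s',u)\,ds',
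\qquad1\le k\le N .
\end{equation}
By induction, $\E_k(s,u)\lesssim As^{k\delta}$.

\textbf{Step 2.} Removing the growth. Apply $\widehat Z^I$, $|I|\le N-1$, to
$\N$ and to $\chi-u$. In each product, at most one factor carries more than
$N-3$ vector fields. We keep the factor of highest order in $L^2(\nu)$ and bound
the others pointwise. Together with \eqref{eq:null}, this gives
\[
\E_{N-1}(s,\N)\lesssim s^{-2+2\delta}\E_{N-1}(s,u),\qquad
\E_{N-1}(s,\chi-u)\lesssim s^{-1+\delta}\E_{N-1}(s,u).
\]
Since $(N+1)\delta\le\frac12$, Step 1 bounds the right-hand sides by
$CAs^{-3/2}$ and $CAs^{-1/2}$. Lemma~\ref{le:dirac} with $f=0$ now gives the
first bound in \eqref{eq:psiE}, and \eqref{eq:NE} follows. The second bound in
\eqref{eq:psiE} follows from \eqref{eq:tri} with $k=N$.

\textbf{Step 3.} Pointwise bounds. The first bound in \eqref{eq:psipt} follows
from \eqref{eq:sob}. For the second, write the equation as
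$\widehat Z^Iu=i\D\widehat Z^Iu+i\widehat Z^I(\phi\gamma^5u)$. By
\eqref{eq:der}, \eqref{eq:phipt} and $s^{-1+\delta}\le\kappa^{-1/2}$,
\[
|u|_{h,N-4}\lesssim\kappa^{-1}|u|_{h,N-3}+\kappa^{-\frac12}|u|_{h,N-4}.
\]
Inserting this inequality into itself gives
$|u|_{h,N-4}\lesssim\kappa^{-1}|u|_{h,N-3}$.
\end{proof}

\begin{lemma}\label{le:source}
We have
\begin{gather}
\sum_{|I|\le N-1}\big(\|\kappa s^3Z^IG\|+\F(s,Z^IP)\big)\lesssim\epsilon s^\delta,
\label{eq:GE}\\
s^2|\Sigma|+s^2|P|+s^3|\partial_\mu Y^\mu|+s^3|n_\mu Y^\mu|
+s^{3-\delta}|G|\lesssim\epsilon\kappa^{-3}.\label{eq:Gpt}
\end{gather}
\end{lemma}

\begin{proof}
Put $B_j^k=s\kappa^{1/2}|u_j|_{h,k}$. By Lemma~\ref{le:psi},
\[
\|B_j^N\|\lesssim A_js^\delta,\qquad
\|B_j^{N-1}\|+\sup_{\mathcal H_s}B_j^{N-3}\lesssim A_j .
\]
Let $|I|\le N-1$. Bilinearity, the Leibniz rule and Lemma~\ref{le:basic} give
\begin{align*}
\kappa s^3|Z^I\partial_\mu Y^\mu|&\lesssim\sum_{k+l\le N-1}B_1^{k+1}B_2^{l+1},\\
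\kappa s^3|Z^I(\Sigma\phi)|&\lesssim
\sum_{k+l+|J|\le N-1}B_1^kB_2^l\,s|Z^J\phi|,\\
s|Z^IP|+s|ZZ^IP|+s|SZ^IP|&\lesssim\sum_{k+l\le N}B_1^kB_2^l .
\end{align*}
In the last line we used $S=s\partial_s$ and \eqref{eq:der}. Since $N\ge6$, each
product has at most one factor of order greater than $N-3$. Keeping the factor
of highest order in $L^2(\nu)$ proves \eqref{eq:GE}.

Estimate \eqref{eq:Gpt} follows from \eqref{eq:psipt}, \eqref{eq:null} and
\eqref{eq:phipt}. Here we use that $n_\mu\gamma^{\mu\nu}\partial_\nu$ contains
only the derivatives $e_a$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:1}}

\begin{proof}[Proof of Proposition~\ref{pro:main}]
Apply \eqref{eq:conf} to $Z^I\tilde\phi$ for $|I|\le N-1$. By \eqref{eq:init}
and \eqref{eq:GE},
\[
s^{-\delta}\mathcal W(s)\le C_0(\Lambda_\phi+\epsilon)+C_K\epsilon ,
\]
where $C_0$ does not depend on $K$. Choose $K\ge2C_0(\Lambda+1)+2$ so large that
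\eqref{eq:boot} is strict at $s=2$. Then choose $\epsilon_0\le\min(1,C_K^{-1})$.
This gives $\mathcal W(s)\le\frac12Ks^\delta$.

Suppose that $s_*<\infty$. By \eqref{eq:phipt} and \eqref{eq:psipt}, $\phi$ and
$\psi$ are bounded on the bounded set $\K\cap\{s<s_*\}$. The nonlinearities
contain no derivatives, so the standard continuation criterion extends the
solution smoothly past the spacelike surface $\mathcal H_{s_*}$. By continuity,
\eqref{eq:boot} persists there. This contradicts the definition of $s_*$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:1}]
Set $\chi=\chi_1+i\chi_2$ and $\N=\N_1+i\N_2$.

\textbf{Step 1.} Pointwise decay. By \eqref{eq:h} and \eqref{eq:psipt},
$|\psi|\lesssim(A_1+A_2)(s\kappa)^{-1}$, and $s\kappa=t$. Next, apply
Lemma~\ref{le:kernel} to $\tilde\phi$. From \eqref{eq:Gpt} and \eqref{eq:k1},
\[
s|\tilde\phi|\lesssim1+\epsilon(s/\kappa)^\delta .
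\]
We have $t-r\le s/\kappa\le2(t-r)$ and $s|P|\lesssim\epsilon$. This proves
\eqref{eq:decay}.

\textbf{Step 2.} Uniform energy. By \eqref{eq:diracflat}, \eqref{eq:psiE} and
\eqref{eq:NE}, the norms $\|\widehat Z^I\chi(t)\|_{L^2_x}$ are bounded for
$|I|\le N-1$. Since
\[
\psi=(1+\tfrac14\phi^2)^{-1}(1+\tfrac i2\phi\gamma^5)\chi ,
\]
estimate \eqref{eq:phipt} bounds $\|Z^I\psi(t)\|_{L^2_x}$ for $|I|\le N-2$. By
\eqref{eq:waveflat}, \eqref{eq:boot} and \eqref{eq:GE}, the norms
$\|\partial Z^I\tilde\phi(t)\|_{L^2_x}$ are bounded for $|I|\le N-1$. Finally,
$Z^J\psi$ is bounded pointwise for $|J|\le N-3$. Hence
$\|\partial Z^IP(t)\|_{L^2_x}\lesssim1$ for $|I|\le N-3$, and \eqref{eq:energy}
follows.

\textbf{Step 3.} Scattering. By \eqref{eq:null}, \eqref{eq:phipt},
\eqref{eq:psipt} and Proposition~\ref{pro:main},
\[
|\N|\lesssim\kappa^{\frac12}|\N|_h\lesssim
(\Lambda_\phi+\epsilon)\|\psi_0\|_{H^N}\,t^{-1}s^{-2+2\delta}.
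\]
Since $\int_{r\le t-1}s^{-4+4\delta}dx\lesssim t^{-1+2\delta}$, we get
$\|\N(t)\|_{L^2_x}\lesssim(\Lambda_\phi+\epsilon)\|\psi_0\|_{H^N}t^{-3/2+\delta}$.
Duhamel's formula for \eqref{eq:chi} gives a free solution $\psi_\ell$ with
$\|(\chi-\psi_\ell)(t)\|_{L^2_x}\to0$ and
\begin{equation}\label{eq:close}
\|\psi_\ell(2)-\psi_0\|_{L^2}\lesssim(\Lambda_\phi+\epsilon)\|\psi_0\|_{H^N}.
\end{equation}
Also, $\|\chi-\psi\|_{L^2_x}\lesssim\|\phi\|_{L^\infty_x}\lesssim t^{-1/2}$.

Similarly, \eqref{eq:Gpt} gives $|G|\lesssim t^{-3+\delta}$, and so
$\|G(t)\|_{L^2_x}\lesssim t^{-2+\delta}$. Thus $\tilde\phi$ scatters in the
energy norm. So does $\phi$, because $\|\partial P\|_{L^2_x}\lesssim t^{-1}$. By
\eqref{eq:energy} and weak compactness, $\psi_\ell$ and $\partial\phi_\ell$ are
bounded in $H^{N-3}$. Interpolation now gives \eqref{eq:scat}.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{S:2}

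\subsection{Key estimate for the potential}

\begin{lemma}\label{le:V}
There is a real function $V$ on $\HH$ such that $|V|\lesssim\epsilon\kappa^{-3}$
and
\begin{equation}\label{eq:V}
|s^2\Sigma-V(y)|\lesssim\epsilon s^{-1+2\delta}\kappa^{-3}\quad\text{in }\K,
\qquad \int_{\HH}V\dv=q_+-q_- .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Convergence along rays. Let
$\A=s\beta\mathcal T-1=s\beta\D-S-1$. This operator commutes with $S$, with
$\widehat L$ and with functions of $s$. From $e_a\beta=-s^{-1}\gamma(e_a)$ we get
$\mathcal T(\beta\xi)=2s^{-1}\xi-\beta\mathcal T\xi$, and hence
$\A\beta=-\beta\A$. By \eqref{eq:der}, $|\A^k\xi|_h\lesssim|\xi|_{h,k}$ for
$k=1,2$.

For $X_j=s\chi_j$, equation \eqref{eq:chi} becomes
\[
(S+is\beta+\A)X_j=is^2\beta\N_j .
\]
We remove the term $\A X_j$ by a Foldy--Wouthuysen correction \cite{FW}. Put
$U_j=X_j-\frac i{2s}\beta\A X_j$. Using $\beta\A\beta=-\A$, we find
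\[
(S+is\beta)U_j=is^2\beta\N_j-\tfrac s2\A\N_j+\tfrac i{2s}\beta(\A+\A^2)X_j .
\]
Since $N-4\ge2$, estimates \eqref{eq:null}, \eqref{eq:phipt} and
\eqref{eq:psipt} give
\[
|(S+is\beta)U_j|_h+|U_j-su_j|_h\lesssim A_js^{-1+2\delta}\kappa^{-\frac32},
\qquad |U_j|_h\lesssim A_j\kappa^{-\frac32}.
\]
The matrix $\beta$ is self-adjoint and constant along rays. So the terms
$is\beta$ cancel when we differentiate
$\overline{U_1}U_2=\langle U_1,\beta U_2\rangle$, and
\[
|\partial_\tau(\overline{U_1}U_2)|\lesssim\epsilon s^{-1+2\delta}\kappa^{-3}.
\]
Since $\Sigma=2\Re(i\bar u_1u_2)$, the function
$V=\lim_{s\to\infty}2\Re(i\overline{U_1}U_2)$ satisfies the pointwise bounds.

\textbf{Step 2.} The integral of $V$. Put
$\mathcal J_s(\xi)=\int_{\mathcal H_s}s^2\bar\xi\xi\dv$. By dominated
convergence, $\mathcal J_s(\psi)\to\int V\dv$. The form $\mathcal J_s$ is bounded
by $\E_0(s,\cdot)^2$. The current identity of Lemma~\ref{le:dirac}, applied
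between $\{t=s\}$ and $\mathcal H_s$, gives
\[
\E_0(s,\chi-\psi_\ell)\lesssim\|(\chi-\psi_\ell)_{|t=s}\|_{L^2_x}
+\int_s^\infty\|\N(t)\|_{L^2_x}dt\long\to0 .
\]
Also $\E_0(s,\chi-\psi)\to0$. It remains to show that
$\mathcal J_s(\xi)\to\|\Pi_+\xi\|_{L^2}^2-\|\Pi_-\xi\|_{L^2}^2$ for a free
solution $\xi$.

Since $\E_0(s,\xi)\le\|\xi\|_{L^2_x}$, we may assume by density that the Fourier
transform of the data is in $C_c^\infty$. By stationary phase,
$s\Pi_\pm\xi=e^{\mp is}b_\pm(y)+O(s^{-1})$, with $b_\pm$ compactly supported.
There is rapid decay in $t$ when $x/t$ lies outside a compact subset of the
unit disc. The Dirac equation gives $\beta b_\pm=\pm b_\pm$, and conservation of
charge gives $\int|b_\pm|_h^2\dv=\|\Pi_\pm\xi\|^2_{L^2}$. As
$\langle b_+,b_-\rangle=0$, the claim follows.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:2}}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
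Let $\B$ be the Banach space of real Borel functions on $\HH$ with norm
$\|f\|_\B=\sup\kappa^{-1/2}|f|$. Define
\[
\mathcal If=\frac1{2\pi}\int Vf\dv,\qquad
\mathcal M(T)f(y)=\frac1{2\pi}\int\big(k(T,d)-1\big)V(y')f(y')\dv(y').
\]
By Lemma~\ref{le:V} and \eqref{eq:k2},
\begin{equation}\label{eq:M}
|\mathcal If|\lesssim\epsilon\|f\|_\B,\qquad
\Big\|\int_0^\infty\mathcal M(T)f(T)\,dT\Big\|_\B\lesssim
\epsilon\sup_{T\ge0}e^{-T/2}\|f(T)\|_\B .
\end{equation}
We use the weight $w(\tau)=\epsilon+e^{-\tau/4}$, which satisfies
$w(\tau-T)\le e^{T/4}w(\tau)$.

\smallskip
\textbf{Step 1.} A Volterra system. Let $\Phi=s\tilde\phi$, so that
$|\Phi|\lesssim e^{\delta\tau}$. By \eqref{eq:hidden}, \eqref{eq:Gpt} and
\eqref{eq:V},
\[
s^3G=-V\Phi+\tfrac12s^3\partial_\mu Y^\mu+R,\qquad
|R|\lesssim\epsilon e^{-\tau/2}\kappa^{-3}.
\]
Here $R=-(s^2\Sigma-V)s\phi+\frac14VsP$, which vanishes outside $\K$. Define
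\[
m(\tau)=\frac1{2\pi}\int_{\R^2}\partial_t\tilde\phi(2,x)\,dx
+\frac1{2\pi}\int_0^\tau\!\!\int_{\HH}(R-V\Phi)\dv\,d\tau' .
\]
Then $m(0)=\frac1{2\pi}\int\phi_1+O(\epsilon)$ and $|m|\lesssim e^{\delta\tau}$.

Now write $k=1+(k-1)$ in \eqref{eq:rep}. The null form contributes through the
constant $1$ the integral of $\partial_\mu Y^\mu$ over $\K\cap\{s'\le s\}$. This
integral is $O(\epsilon)$, by the divergence theorem and the bound on
$n_\mu Y^\mu$ in \eqref{eq:Gpt}. The contributions of the null form and of $R$
through $k-1$ are $O(\epsilon)$ in $\B$, by \eqref{eq:k2}. The free part differs
from $m(0)$ by $O(e^{-\tau/2})$ in $\B$, by \eqref{eq:free}. We arrive at
\begin{equation}\label{eq:volt}
\left\{\begin{aligned}
\Phi(\tau)&=m(\tau)-\int_0^\tau\mathcal M(T)\Phi(\tau-T)\,dT+O_\B(w(\tau)),\\
m'(\tau)&=-\mathcal I\Phi(\tau)+O(\epsilon e^{-\tau/2}).
\end{aligned}\right.
\end{equation}

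\textbf{Step 2.} The slow mode. We look for $(\Theta,\lambda)\in\B\times\R$ with
\begin{equation}\label{eq:mode}
\Theta=1-\int_0^\infty e^{-\lambda T}\mathcal M(T)\Theta\,dT,\qquad
\lambda=-\mathcal I\Theta .
\end{equation}
By \eqref{eq:M}, the right-hand sides define a contraction of
$\{\|\Theta-1\|_\B\le1,\ |\lambda|\le\frac18\}$ when $\epsilon$ is small. Its
fixed point satisfies $\|\Theta-1\|_\B+|\lambda|\lesssim\epsilon$. By
\eqref{eq:V},
\[
\lambda=-\mathcal I1+O(\epsilon^2)=\frac{q_--q_+}{2\pi}+O(\epsilon^2).
\]

\textbf{Step 3.} Comparison with the slow mode. The argument is modeled on the
theory of equations with small delay \cite{Dr}. Put $v=\Phi-m\Theta$ and
$D=m'-\lambda m$. By \eqref{eq:volt} and \eqref{eq:mode},
\begin{align*}
D={}&-\mathcal Iv+O(\epsilon e^{-\tau/2}),\\
v(\tau)={}&-\int_0^\tau\mathcal M(T)v(\tau-T)\,dT
+\int_0^\tau\big(e^{-\lambda T}m(\tau)-m(\tau-T)\big)\mathcal M(T)\Theta\,dT\\
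&+m(\tau)\int_\tau^\infty e^{-\lambda T}\mathcal M(T)\Theta\,dT+O_\B(w(\tau)).
\end{align*}
Fix $\tau_1$, and let
$\mathcal V=\sup_{\tau\le\tau_1}\|v(\tau)\|_\B/w(\tau)$, which is finite. On
$[0,\tau_1]$ we have $|D|\lesssim\epsilon(1+\mathcal V)w$. Consequently,
\[
|e^{-\lambda T}m(\tau)-m(\tau-T)|
=\Big|\int_{\tau-T}^\tau e^{\lambda(\tau-T-\tau')}D(\tau')\,d\tau'\Big|
\lesssim\epsilon(1+\mathcal V)\,Te^{3T/8}w(\tau).
\]
By \eqref{eq:M}, the three terms with integrals in the formula for $v$ are
bounded in $\B$ by constant multiples of
\[
\epsilon\mathcal Vw(\tau),\qquad \epsilon^2(1+\mathcal V)w(\tau),\qquad
\epsilon e^{\delta\tau-3\tau/8}\le\epsilon w(\tau).
\]
Hence $\mathcal V\lesssim1+\epsilon\mathcal V$, and so $\mathcal V\lesssim1$
uniformly in $\tau_1$. We have proved that, for all $\tau\ge0$,
\begin{equation}\label{eq:final}
\|\Phi-m\Theta\|_\B\lesssim\epsilon+e^{-\tau/4},\qquad
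|m'-\lambda m|\lesssim\epsilon^2+\epsilon e^{-\tau/4}.
\end{equation}

\textbf{Step 4.} Conclusion. If $\lambda>0$, set
$c=m(0)+\int_0^\infty e^{-\lambda\tau}D\,d\tau$. Then
$m-ce^{\lambda\tau}=-\int_\tau^\infty e^{\lambda(\tau-\tau')}D\,d\tau'$. If
$\lambda<0$, set $c=m(0)$. Then
$m-ce^{\lambda\tau}=\int_0^\tau e^{\lambda(\tau-\tau')}D\,d\tau'$. In both cases
\eqref{eq:final} gives
\[
|c-m(0)|+|m(\tau)-ce^{\lambda\tau}|\lesssim\epsilon+\epsilon^2/|\lambda| .
\]
Since $|\Phi-s\phi|\lesssim\epsilon$, this proves \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $N=6$, $\delta=\frac1{24}$ and $\Lambda=1$. For small $\alpha$, condition
\eqref{eq:data} holds with $\epsilon\lesssim\alpha^2$ and
$\Lambda_\phi\lesssim\alpha$. We have
\[
\Pi_+-\Pi_-=(-i\gamma^0\gamma^a\partial_a+\gamma^0)(1-\Delta)^{-\frac12}.
\]
Also $\zeta_\pm^*\gamma^0\gamma^a\zeta_\pm=0$, because $\gamma^0\gamma^a$
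anticommutes with $\gamma^0$. With \eqref{eq:close}, this gives
\[
q_+-q_-=\pm\alpha^2\|(1-\Delta)^{-\frac14}f\|^2_{L^2}+O(\alpha^3),
\]
and the formula for $\lambda$ follows. In particular,
$\epsilon+\epsilon^2/|\lambda|\lesssim\alpha^2$. Hence $c=\alpha+O(\alpha^2)$
and $\Theta(0)=1+O(\alpha^2)$. Both assertions now follow from \eqref{eq:tail}
at $x=0$, where $s=t$ and $\kappa=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba88} A. Bachelot, Probl\`eme de Cauchy global pour des syst\`emes de
Dirac--Klein--Gordon, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 48 (1988).

\bibitem{Ba89} A. Bachelot, Global existence of large amplitude solutions for
Dirac--Klein--Gordon systems in Minkowski space, Lecture Notes in Math. 1402,
Springer, 1989.

\bibitem{BB} I. Bejenaru and V. Borges, Global well-posedness and scattering for
the massive Dirac--Klein--Gordon system in two dimensions, preprint, 2025.

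\bibitem{Bo} V. Borges, Modified scattering and asymptotic completeness for a
massive Dirac-wave system in dimension three, arXiv:2611.18854.

\bibitem{CH} T. Candy and S. Herr, On the Majorana condition for nonlinear Dirac
systems, Ann. Inst. H. Poincar\'e C 35 (2018).

\bibitem{CG} J. Chadam and R. Glassey, On certain global solutions of the Cauchy
problem for the (classical) coupled Klein--Gordon--Dirac equations in one and
three space dimensions, Arch. Rational Mech. Anal. 54 (1974).

\bibitem{DLW} S. Dong, P. G. LeFloch and Z. Wyatt, Global evolution of the U(1)
Higgs boson: nonlinear stability and uniform energy bounds, Ann. Henri
Poincar\'e 22 (2021).

\bibitem{DLMY} S. Dong, K. Li, Y. Ma and X. Yuan, Global behavior of small data
solutions for the 2D Dirac--Klein-Gordon system, Trans. Amer. Math. Soc. 377
(2024).

\bibitem{DLY} S. Dong, K. Li and X. Yuan, Global solution to the 3D
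Dirac--Klein-Gordon system with uniform energy bounds, arXiv preprint, 2022.

\bibitem{DW} S. Dong and Z. Wyatt, Hidden structure and sharp asymptotics for
the Dirac--Klein--Gordon system in two space dimensions, Ann. Inst. H.
Poincar\'e C 41 (2024).

\bibitem{DW2} S. Dong and Z. Wyatt, Two dimensional wave--Klein--Gordon
equations with a below-critical nonlinearity, NoDEA 30 (2023).

\bibitem{Dr} R. D. Driver, Linear differential systems with small delays,
J. Differential Equations 21 (1976).

\bibitem{Dy} F. J. Dyson, The interactions of nucleons with meson fields,
Phys. Rev. 73 (1948).

\bibitem{FW} L. Foldy and S. Wouthuysen, On the Dirac theory of spin 1/2
particles and its non-relativistic limit, Phys. Rev. 78 (1950).

\bibitem{GP} A. Gr\"unrock and H. Pecher, Global solutions for the
Dirac--Klein--Gordon system in two space dimensions, Comm. Partial Differential
Equations 35 (2010).

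\bibitem{HIS} S. Herr, M. Ifrim and M. Spitz, Modified scattering for the three
dimensional Maxwell--Dirac system, arXiv:2406.02460.

\bibitem{Kl} S. Klainerman, Global existence of small amplitude solutions to
nonlinear Klein--Gordon equations in four space-time dimensions, Comm. Pure
Appl. Math. 38 (1985).

\bibitem{LM} P. G. LeFloch and Y. Ma, The hyperboloidal foliation method, World
Scientific, 2014.

\bibitem{Ma} Y. Ma, Global solutions of nonlinear wave-Klein-Gordon system in
two spatial dimensions: a prototype of strong coupling case, J. Differential
Equations 287 (2021).

\bibitem{MH} Y. Ma and H. Huang, A conformal-type energy inequality on
hyperboloids and its application to quasi-linear wave equation in $\R^{3+1}$,
arXiv preprint, 2017.

\bibitem{OTT} T. Ozawa, K. Tsutaya and Y. Tsutsumi, Global existence and
asymptotic behavior of solutions for the Klein--Gordon equations with quadratic
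nonlinearity in two space dimensions, Math. Z. 222 (1996).

\bibitem{ST} J. Simon and E. Taflin, The Cauchy problem for non-linear
Klein--Gordon equations, Comm. Math. Phys. 152 (1993).

\bibitem{Wo} W. W. Y. Wong, Small data global existence and decay for two
dimensional wave maps, arXiv preprint, 2017.

\bibitem{Zh} Q. Zhang, Global stability of the Dirac--Klein--Gordon system in
two and three space dimensions, arXiv preprint, 2023.

\end{thebibliography}
\end{document}
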